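# The short-time gain in the inhomogeneous wave estimate: a characterization and sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Selberg proved that, in a class of Banach spaces whose norms depend only on the size of the space-time Fourier transform, the Duhamel operator of the wave equation has small norm on short time intervals, at the cost of $\varepsilon$ derivatives in modulation. We replace his sufficient conditions by a necessary and sufficient one, and the power loss by an arbitrary unbounded weight. We find the optimal rate under his hypotheses, including the endpoint he excludes. We also compute the best constant, up to a bounded factor, for all wave-Sobolev spaces with a nondecreasing doubling modulation weight.

## 1. Introduction

### 1.1 Setting

Let $\square=-\partial_t^2+\Delta$ on $\mathbb R^{1+n}$, $n\ge1$, and fix $s\in\mathbb R$. Put
$$w=1+|\tau|+|\xi|,\qquad \mu=1+\big||\tau|-|\xi|\big|,\qquad \sigma_\pm=\tau\mp|\xi| .$$
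The weights $w$ and $\mu$ are comparable to the symbols of the operators $\Lambda_+$ and $\Lambda_-$ of [S1]. An unlabelled norm $\|\cdot\|$ is that of $L^2(\mathbb R^n_\xi)$, and $h$ always denotes a function of $\xi$ alone.

We describe a Banach space $X$ of distributions by a Banach space $E$ of locally integrable functions of $(\tau,\xi)$:
$$\|u\|_X=\|\langle\xi\rangle^{s-1}w\,\hat u\|_E .$$
We call $X$ *solid* if $V\in E$ and $|U|\le |V|$ imply $U\in E$ and $\|U\|_E\le\|V\|_E$. For $0<T\le1$, let $X_T$ be the space of restrictions to $[0,T]\times\mathbb R^n$, with the quotient norm.

For a nondecreasing function $m:[1,\infty)\to[1,\infty)$, define
$$\|F\|_{Y^m}=\|\langle\xi\rangle^{s-1}m(\mu)\mu^{-1}\hat F\|_E .$$
Let $WF$ be the solution of $\square u=F$ with zero data at $t=0$. We study the best constant
$$C_m(T)=\sup\{\|WF\|_{X_T}:\ \|F\|_{Y^m}\le1\}.$$
We write $Y$ for $Y^m$ when $m\equiv1$, and $Y^\varepsilon$, $C_\varepsilon$ when $m(y)=y^\varepsilon$. Thus $\|F\|_{Y^\varepsilon}\approx\|\Lambda_+^{-1}\Lambda_-^{\varepsilon-1}F\|_X$. The property $C_m(T)\to0$ as $T\to0$ is what permits iteration for large data.

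### 1.2 Previous results

Let $\mathfrak S(\theta,\gamma)$ be the class of solid spaces satisfying
$$\|\mu^\theta U\|_{L^2_{\tau,\xi}}\lesssim\|U\|_E\lesssim\|\mu^\gamma U\|_{L^2_\xi L^\infty_\tau}.\tag{1.1}$$
Here $\theta>\frac12$, and necessarily $\gamma>\theta+\frac12$. The norm on the left defines the wave-Sobolev space $\mathcal H^{s,\theta}$.

Building on Bourgain [B], Kenig–Ponce–Vega [KPV] and Klainerman–Machedon [KM], Selberg [S1, Theorem 1] proved that if $X\in\mathfrak S(\theta,\gamma)$ with $\gamma<2$, then $C_\varepsilon(T)\to0$ for every $\varepsilon>0$. Optimizing the free parameter in his Remark (3) gives
$$C_\varepsilon(T)\lesssim T^{(2-\gamma)\varepsilon/\max\{3/2-\theta,\ \varepsilon+1/2\}}.\tag{1.2}$$
This theorem underlies the large-data results of [KS]. To my knowledge it has remained the best result for general solid spaces.

More is known for particular spaces. For Bourgain spaces, the bound $T^\varepsilon$ is in Ginibre–Tsutsumi–Velo [GTV, §2] for $\theta+\varepsilon\le1$, and follows from [T, Lemma 2.11] for $\theta+\varepsilon<\frac32$. Fourier–Lebesgue spaces are treated in [G] and [GN], and the Besov endpoint $\theta=\frac12$ in [BHHT, §5]. These results are upper bounds for explicit norms.

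### 1.3 New results

Call a solid space $X$ *admissible* if

- $X$ embeds continuously in $C_b(\mathbb R,H^s)\cap C_b^1(\mathbb R,H^{s-1})$, and
- $X$ contains $\chi(t)u_0$ for every $\chi\in C_c^\infty(\mathbb R)$ and every free wave $u_0$ with data in $H^s\times H^{s-1}$.

Every space in every class $\mathfrak S(\theta,\gamma)$ is admissible, by Lemma 2 below.

For $R\ge1$, let $\kappa(R)$ be the infimum of all $k$ with the following property. For each sign $\pm$ and each $0\le h\in L^2$, there is $0\le U\in E$ with
$$\|U\|_E\le k\|h\|,\qquad \int_{|\sigma_\pm|\le R}\mu\,U\,d\tau\ge h(\xi)\quad\text{a.e.}$$
The function $\kappa$ is nonincreasing. Its definition involves only positive functions in $E$, with no time localization.

**Theorem 1 (characterization).** *Let $X$ be admissible. For $F\in Y^m$, the solution of $\square u=F$ with data $(f,g)$ satisfies*
$$\|u\|_{X_T}\le C(\|f\|_{H^s}+\|g\|_{H^{s-1}})+C_m(T)\|F\|_{Y^m},$$
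*and $C_m(T)\lesssim1$. Moreover, as $T\to0$ and $R\to\infty$:*

(a) *$C_m(T)\to0$ if and only if $m$ is unbounded and $\kappa(R)\to0$.*

(b) *Given $\varepsilon>0$, we have $C_\varepsilon(T)=O(T^\delta)$ for some $\delta>0$ if and only if $\kappa(R)=O(R^{-\eta})$ for some $\eta>0$.*

(c) *$\limsup m(2/T)\,C_m(T)>0$. In particular, no admissible space has $C_\varepsilon(T)=o(T^\varepsilon)$.*

For example, let $\|U\|_E=\|\omega U\|_{L^2}$, where $0<\omega(\tau,\xi)\lesssim\mu^N$ and $\sup_\xi\int\omega^{-2}d\tau<\infty$. Cauchy–Schwarz and its equality case give
$$\kappa(R)^{-2}=\min_\pm\ \operatorname*{ess\,inf}_\xi\int_{|\sigma_\pm|\le R}\mu^2\omega^{-2}\,d\tau .$$
Take $\omega=\mu$ on the sets $4^k\le\mu<2\cdot4^k$, and $\omega=\mu^{100}$ elsewhere. Then $\kappa(R)\approx R^{-1/2}$, so a power of $T$ is gained, although (1.1) requires $\gamma>100$.

**Theorem 2 (sharp form of Selberg's theorem).** *Let $1<\theta+\frac12<\gamma\le2$ and $\beta=\frac32-\theta$. For small $T$ and $\varepsilon>0$, put*
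$$\rho(T)=\begin{cases}T^{2-\gamma},&\gamma<2,\\ 1/\log(1/T),&\gamma=2,\end{cases}\qquad
\Psi_\varepsilon(T)=\begin{cases}\rho^{\varepsilon/\beta},&\varepsilon<\beta,\\ \rho\sqrt{\log(1/\rho)},&\varepsilon=\beta,\\ \rho,&\varepsilon>\beta.\end{cases}$$

(a) *Every $X\in\mathfrak S(\theta,\gamma)$ has $C_\varepsilon(T)=O(\Psi_\varepsilon(T))$ as $T\to0$.*

(b) *There is an $X\in\mathfrak S(\theta,\gamma)$, on which multiplication by each $\chi(t)\in C_c^\infty$ is bounded, such that $\limsup_{T\to0}C_\varepsilon(T)/\Psi_\varepsilon(T)>0$ for all $\varepsilon>0$.*

(c) *If instead $\gamma>\max\{2,\theta+\frac12\}$, then some $X\in\mathfrak S(\theta,\gamma)$ has $\inf_TC_m(T)>0$ for every $m$.*

So the exact range for Selberg's theorem is $\gamma\le2$. His rate (1.2) is optimal when $\theta+\varepsilon\le1$, and (a) strictly improves it in all other cases.

**Theorem 3 (order of the best constant).** *Let $\omega:[1,\infty)\to(0,\infty)$ be nondecreasing, with $\omega(2y)\le D\omega(y)$ and $\int_1^\infty\omega^{-2}<\infty$. Let $\|U\|_E=\|\omega(\mu)U\|_{L^2}$. Then, for all $m$ and all $0<T\le1$,*
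$$C_m(T)^2\approx\frac{\int_1^{2/T}y^2\,\omega(y)^{-2}\,m(y)^{-2}\,dy}{\int_1^{2/T}y^2\,\omega(y)^{-2}\,dy},$$
*with constants independent of $m$ and $T$.*

For $X=\mathcal H^{s,\theta}$, $\beta=\frac32-\theta$ and $\varepsilon>0$, this gives the following orders.

| range | $\varepsilon<\beta$ | $\varepsilon=\beta$ | $0<\beta<\varepsilon$ | $\beta=0$ | $\beta<0$ |
|---|---|---|---|---|---|
| $C_\varepsilon(T)\approx$ | $T^\varepsilon$ | $T^\beta\sqrt{\log(2/T)}$ | $T^\beta$ | $1/\sqrt{\log(2/T)}$ | $1$ |

The upper bound in the first column is the classical one.

Selberg attributes the suggestion of a factor $T^\varepsilon$ to [KT, Remark 1.8]. Since $2-\gamma<\beta$, Theorem 2(b) shows that this exact power can fail under (1.1). The next theorem gives a condition under which it holds. In Section 6 we verify the condition for mixed norms of the type used in [KS, S2].

**Theorem 4.** *Let $X$ be admissible and $0<\beta\le1$. Suppose that for all $L\ge1$,*
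$$\|1_{\mu\le L}\,h\|_E\lesssim L^{2-\beta}\|h\|,\qquad \Big\|\int_{\mu\le L}\mu|U|\,d\tau\Big\|\lesssim L^\beta\|U\|_E .\tag{1.3}$$
*Then $C_\varepsilon(T)\approx T^\varepsilon$ for $0<\varepsilon<\beta$.*

**Method.** Splitting in modulation and expanding the low part in a Taylor series is the method of [B, KPV, KM, S1]. There, the low part of the solution is extended by multiplying it by $\chi(t/T)$, which costs $T^{2-\gamma}$. We first subtract a source that has small norm and the same finite Taylor jet at $t=0$. This source is placed at the frequencies where the norm of $E$ is weak, and only the remainder is cut off. Lower bounds come from a positivity argument that applies to every extension.

## 2. Basic estimates

After conjugating by $\langle\xi\rangle^{s-1}$, we assume $s=1$ in Sections 2–5. Write $r=|\xi|$, and let $\sigma$ denote either of $\sigma_\pm$. We use the elementary facts
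$$\mu=1+\min_\pm|\sigma_\pm|,\qquad |\tau^2-r^2|=(\mu-1)(w-1),\qquad \int\varphi(\mu)\,d\tau\le4\int_1^\infty\varphi(y)\,dy\quad(\varphi\ge0).$$
In particular, $1+T\mu\le2(1+T|\sigma|)$.

**Lemma 1.** *Let $\chi\in C_c^\infty(\mathbb R)$ and let $M,N\ge0$ be integers. The constants below depend only on $\chi,M,N$.*

(a) *A free wave $u_0$ with data $(f,g)$ satisfies $w|\widehat{\chi u_0}|\lesssim\mu^{-M}\big((1+r)|\hat f|+|\hat g|\big)$.*

(b) *Suppose that $\hat G\in L^2_\xi L^1_\tau$ vanishes for $|\sigma|>2/T$, and that $\int\sigma^j\hat G\,d\tau=0$ for $0\le j<N$. Then*
$$w\,\big|\mathcal F[\chi(t/T)WG]\big|\lesssim T^2(1+T\mu)^{-M}H(\xi),\qquad H(\xi)=\int|T\sigma|^N|\hat G|\,d\tau .$$

*Proof.* Let $\nu\in\mathbb C$ with $|\nu|\le3$, and suppose that
$$\zeta''+r^2\zeta=-c\,e^{i(\pm r+\nu)t},\qquad |c|+(1+r)|\zeta(0)|+|\zeta'(0)|\le1 .$$
We claim that
$$|\widehat{\chi\zeta}(\tau)|\lesssim w^{-1}\mu^{-M}.\tag{2.1}$$
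If $r\le3$, each derivative of $\zeta$ is uniformly bounded on $\operatorname{supp}\chi$, and $w\approx\mu\approx1+|\tau|$. So (2.1) holds.

If $r>3$, a particular solution is
$$c\,e^{\pm irt}\,\frac{e^{i\nu t}-1}{\nu(\nu\pm2r)},$$
interpreted by continuity at $\nu=0$. At $t=0$ it vanishes and has derivative $O(1/r)$. Hence
$$\zeta=r^{-1}\big(e^{irt}a_+(t)+e^{-irt}a_-(t)\big),$$
where $a_\pm$ and each of their derivatives are uniformly bounded on $\operatorname{supp}\chi$. Therefore $|\widehat{\chi\zeta}|\lesssim r^{-1}\mu^{-M-1}$. Since $w\le3r\mu$, (2.1) follows. The case $c=0$ gives (a).

For (b), let $\zeta_{r,\nu}$ be the solution with $c=1$ and zero data. The function $\nu\mapsto\widehat{\chi\zeta_{r,\nu}}(\tau)$ is entire. By (2.1) and Cauchy's estimates, for $|\nu|\le2$ it equals a polynomial in $\nu$ of degree $<N$ plus $O(|\nu|^Nw^{-1}\mu^{-M})$. Since $\zeta_{r,\nu}(t)=T^2\zeta_{Tr,T\nu}(t/T)$, superposition gives
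$$\mathcal F[\chi(t/T)WG](\tau,\xi)=\frac{T^3}{2\pi}\int\widehat{\chi\zeta_{Tr,T\nu}}(T\tau)\,\hat G(\pm r+\nu,\xi)\,d\nu .$$
The polynomial contributes nothing, by the moment conditions. The remainder gives the stated bound, because $1+T|\tau|+Tr\ge Tw$. ∎

**Lemma 2.** *A solid space is admissible if and only if there are $K,\gamma\in(0,\infty)$ such that*
$$\Big\|\int|U|\,d\tau\Big\|\le K\|U\|_E,\tag{2.2}$$
$$\|1_{\mu\le L}\,h\|_E\le KL^\gamma\|h\|\qquad(L\ge1).\tag{2.3}$$

*Proof.* Assume (2.2) and (2.3). The embedding follows from (2.2), by Fourier inversion in $\tau$ and dominated convergence. Summing (2.3) over $L=2^j/T$ gives
$$\|(1+T\mu)^{-M}h\|_E\lesssim T^{-\gamma}\|h\|\qquad(M>\gamma).\tag{2.4}$$
Together with Lemma 1(a), this shows that $\chi u_0\in X$.

Conversely, let $X$ be admissible and let $U\in E$ have compact support. Define $\hat u_1=|U|/w$ and $\hat u_2=\operatorname{sgn}(\tau)|U|/w$. Then
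$$\Big\|\int|U|\,d\tau\Big\|\lesssim\|u_1(0)\|_{H^1}+\|\partial_tu_2(0)\|_{L^2}\lesssim\|U\|_E .$$
Monotone convergence gives (2.2) for all $U\in E$.

Next consider the bilinear map $(\chi,h)\mapsto\chi(t)e^{\pm it|D|}f$, where $\hat f=h/(1+r)$ and $\chi$ ranges over the Fréchet space of smooth functions supported in $[-1,1]$. By the closed graph theorem it is separately continuous into $X$, hence jointly continuous. So the image has norm at most $C\|\chi\|_{C^N}\|h\|$ for some $N$.

Take $\chi=e^{ikt}\chi_0$, with $\chi_0\ge0$ and $\int\chi_0=1$. Since $|\hat\chi_0|\ge\cos1$ on $[-1,1]$, solidity gives
$$\|1_{|\sigma_\pm-k|\le1}\,h\|_E\lesssim(1+|k|)^N\|h\| .$$
Summing over both signs and all integers $|k|\le L$ gives (2.3) with $\gamma=N+1$. ∎

Note that (1.1) implies (2.2), and also (2.3) with the same $\gamma$. From now on $X$ is admissible, and $K,\gamma$ are as in Lemma 2. By (2.2) and (2.3), $0<\kappa(R)<\infty$.

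Fix $\chi$ equal to $1$ on $[0,1]$. Lemma 1 and (2.4) give $\|u_0\|_{X_T}\lesssim\|f\|_{H^1}+\|g\|_{L^2}$. For $G$ as in Lemma 1(b), they give
$$\|WG\|_{X_T}\lesssim T^{2-\gamma}\Big\|\int|T\sigma|^N|\hat G|\,d\tau\Big\| .\tag{2.5}$$

Given $\lambda\ge1$, we split $F=F_>+F_++F_-$, where
$$\hat F_>=1_{\mu>\lambda}\hat F,\qquad \hat F_\pm=1_{\mu\le\lambda,\ \pm\tau>0}\,\hat F .$$
Wherever $\hat F_\pm\neq0$, we have $|\sigma_\pm|=\mu-1\le\lambda$.

**Lemma 3.** *For $F\in Y$, there is a unique solution $WF$ in $C(\mathbb R,H^1)\cap C^1(\mathbb R,L^2)$, and $\|WF\|_{X_T}\lesssim\|F\|_Y$.*

*Proof.* Uniqueness is standard, and it suffices to prove the bound for $T=1$. Split $F$ with $\lambda=2$. The terms $WF_\pm$ are given by Duhamel's formula, and are bounded by (2.2) and (2.5) with $N=0$.

For $\mu>2$ we have $|\tau^2-r^2|\ge\mu w/4$. So $\hat v=\hat F_>/(\tau^2-r^2)$ defines $v\in X$ with $\|v\|_X\le4\|F\|_Y$. Then $WF_>=v-v_0$, where $v_0$ is the free wave with the same data as $v$. Finally, $\|v_0\|_{X_1}\lesssim\|v\|_X$. ∎

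This proves the first assertion of Theorem 1. Now define
$$A_m(\lambda)=\sup_{\|U\|_E\le1}\Big\|\int_{\mu\le\lambda}\frac{\mu}{m(\mu)}|U|\,d\tau\Big\|\le K\lambda .$$
If $\|F\|_{Y^m}\le1$, then
$$\|WF_>\|_{X_T}\lesssim\frac1{m(\lambda)},\qquad \Big\|\int|\hat F_\pm|\,d\tau\Big\|\le A_m(\lambda).\tag{2.6}$$
Hence (2.5) with $N=0$ gives
$$C_m(T)\lesssim\frac1{m(\lambda)}+T^{2-\gamma}A_m(\lambda)\qquad(1\le\lambda\le2/T).\tag{2.7}$$

All our lower bounds come from the next lemma.

**Lemma 4.** *Let $F\in Y^m$, with $\hat F\ge0$ and $\hat F=0$ for $|\sigma|>2/T$. Then there is $0\le V\in E$ such that*
$$\|V\|_E\le2C_m(T)\|F\|_{Y^m},\qquad \int\hat F\,d\tau\le c_0\int\mu\,(1+T|\sigma|)^{-3}\,V\,d\tau\quad\text{a.e.},$$
*where $c_0$ is an absolute constant.*

*Proof.* Choose $v\in X$ equal to $WF$ on $[0,T]$, with $\|v\|_X\le2\|WF\|_{X_T}$. Put $V=w|\hat v|$.

Fix $0\le\phi\in C_c^\infty((0,\frac12))$ with integral $1$, and let $\Phi(x)=\int\phi(t)e^{itx}dt$. Then $\Phi$ is a Schwartz function, and $\operatorname{Re}\Phi\ge\frac12$ on $[-2,2]$.

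The distribution $\square v-F$ vanishes for $0<t<T$. If $\sigma=\sigma_\pm$, test its spatial Fourier transform against $T^{-1}\phi(t/T)e^{\mp it|\xi|}\psi(\xi)$, with $\psi\in C_c^\infty(\mathbb R^n\setminus0)$ arbitrary. For almost every $\xi$ this gives
$$\int\Phi(T\sigma)\hat F\,d\tau=\int\Phi(T\sigma)(\tau^2-r^2)\hat v\,d\tau .$$
The integrals converge absolutely by (2.2). Take real parts and use $|\tau^2-r^2|\le\mu w$. ∎

## 3. Proof of Theorem 1

### 3.1 Matching moments with a small source

The first lemma is the usual iteration from the proof of the open mapping theorem.

**Lemma 5.** *Let $\Omega\subset\{|\sigma|\le R\}$ be measurable. Suppose that for each $0\le h\in L^2$ there are $U\ge0$ and $h'\ge0$ with*
$$\|U\|_E\le k\|h\|,\qquad\|h'\|\le\tfrac12\|h\|,\qquad h\le\int1_\Omega\,\mu U\,d\tau+h' .$$
*Then for each such $h$ there is $U\ge0$, vanishing off $\Omega$, with $\|U\|_E\le2k\|h\|$ and $\int\mu U\,d\tau=h$.*

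*Proof.* Apply the hypothesis to $h,h',h'',\dots$ and add the resulting functions $U$. The series converges in $E$, and by (2.2) its sum is the pointwise sum. The errors tend to zero almost everywhere. So the sum has norm at most $2k\|h\|$ and satisfies $h\le\int1_\Omega\,\mu U\,d\tau<\infty$ a.e. To get equality, multiply it by $1_\Omega$ and by a function of $\xi$ with values in $[0,1]$. ∎

The next lemma is the main step. It uses interpolation at lacunary nodes, as in Seeley's extension theorem [Se]. Here the nodes are averaged against probability densities supplied by $E$.

**Lemma 6.** *Let $N\ge1$ and $R_0\ge1$, and suppose that*
$$R_k\ge2R_{k-1},\qquad 12KR_{k-1}\kappa(R_k)\le1\qquad(1\le k\le N).\tag{3.1}$$
*Let $\hat F$ vanish for $|\sigma|>R_0$, and suppose $h=\int|\hat F|\,d\tau\in L^2$. Then there is $F^\sharp$, with $\hat F^\sharp=0$ for $|\sigma|>R_N$, such that*
$$\int\sigma^j\hat F^\sharp d\tau=\int\sigma^j\hat F\,d\tau\ \ (0\le j<N),\qquad \int|\hat F^\sharp|\,d\tau\lesssim_Nh,\qquad\|F^\sharp\|_Y\lesssim_N\kappa(R_1)\|h\| .$$

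*Proof.* Let $\Omega_k=\{2R_{k-1}<|\sigma|\le R_k\}$. Given any $0\le\tilde h\in L^2$, the definition of $\kappa$ provides $U\ge0$ with $\|U\|_E\le2\kappa(R_k)\|\tilde h\|$ and $\int_{|\sigma|\le R_k}\mu U\,d\tau\ge\tilde h$. By (2.2) and (3.1),
$$\Big\|\int_{|\sigma|\le2R_{k-1}}\mu U\,d\tau\Big\|\le3R_{k-1}K\|U\|_E\le\tfrac12\|\tilde h\| .$$
So Lemma 5 applies to $\Omega_k$. It yields $U_k\ge0$, vanishing off $\Omega_k$, with
$$\int\mu U_k\,d\tau=h,\qquad\|U_k\|_E\le4\kappa(R_1)\|h\| .$$

Set $\hat F^\sharp=0$ where $h=0$, and fix $\xi$ with $0<h(\xi)<\infty$. As a function of $\sigma$, $p_k=\mu U_k/h$ is a probability density.

For nodes $z=(z_1,\dots,z_N)$ with $2R_{k-1}<|z_k|\le R_k$, put
$$c_k(z)=\int\prod_{l\ne k}\frac{\sigma-z_l}{z_k-z_l}\ \hat F\,d\tau .$$
We have $|z_k-z_l|\ge\frac12|z_l|$ for $l\ne k$, and $|\sigma-z_l|\le\frac32|z_l|$ for $|\sigma|\le R_0$. Hence $|c_k(z)|\le3^{N-1}h$. By Lagrange's formula, every polynomial $P$ of degree $<N$ satisfies
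$$\int P(\sigma)\hat F\,d\tau=\sum_kc_k(z)P(z_k).$$
Integrate this identity against $\prod_lp_l(z_l)\,dz_l$. The result is $\int P\hat F\,d\tau=\int P\hat F^\sharp d\tau$, where
$$\hat F^\sharp=\sum_kb_k(\sigma)p_k(\sigma),\qquad b_k(z_k)=\int c_k(z)\prod_{l\ne k}p_l(z_l)\,dz_l .$$
By Fubini's theorem, $\hat F^\sharp$ is jointly measurable in $(\tau,\xi)$. It satisfies $|\hat F^\sharp|\le3^{N-1}\mu\sum_kU_k$, which gives both bounds. ∎

### 3.2 Sufficiency in (a) and (b)

Fix an integer $N\ge2\gamma$. Suppose that $R_0=\lambda,R_1,\dots,R_N$ satisfy (3.1), that $T\le R_N^{-2}$, and that $\|F\|_{Y^m}\le1$.

Apply Lemma 6 to $F_\pm$, with $\sigma=\sigma_\pm$. Lemma 3 and (2.6) give $\|WF^\sharp_\pm\|_{X_T}\lesssim\lambda\kappa(R_1)$. By (2.5),
$$\|W(F_\pm-F_\pm^\sharp)\|_{X_T}\lesssim\lambda T^{2-\gamma}(TR_N)^N\le\lambda T^2 .$$
Therefore
$$C_m(T)\lesssim\frac1{m(\lambda)}+\lambda\kappa(R_1)+\lambda T^2,\tag{3.2}$$
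with a constant independent of $\lambda$, $T$ and the $R_k$.

If $\kappa\to0$, then for each $\lambda$ we can satisfy (3.1) with $R_1$ arbitrarily large. Letting $T\to0$ and then $R_1\to\infty$ gives $\limsup_{T\to0}C_m(T)\lesssim1/m(\lambda)$. If $m$ is unbounded, it follows that $C_m(T)\to0$.

If $\kappa(R)\lesssim R^{-\eta}$, take $q=\max\{2,2/\eta\}$ and $R_k=\lambda^{q^k}$. Then $\kappa(R_k)\lesssim R_{k-1}^{-2}$, so (3.1) holds for large $\lambda$. Given a small $T$, choose $\lambda$ so that $T=R_N^{-2}$. Then (3.2) gives $C_\varepsilon(T)\lesssim\lambda^{-\min\{\varepsilon,1\}}$, which is a positive power of $T$.

### 3.3 Necessity, and part (c)

Given $h\ge0$ and a sign, apply Lemma 4 to $\hat F=h\,1_{|\sigma|\le1}$. By (2.3), $\|F\|_{Y^m}\lesssim_m\|h\|$, so $\|V\|_E\lesssim_mC_m(T)\|h\|$.

For $|\sigma|>R\ge1$ we have $\mu(1+T|\sigma|)^{-3}\le2/(T^2R)$. Thus
$$h\le c_0\int_{|\sigma|\le R}\mu V\,d\tau+h',\qquad h'=\frac{2c_0}{T^2R}\int V\,d\tau .$$
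By (2.2) and the bound $C_m(T)\lesssim1$, we have $\|h'\|\le\frac12\|h\|$ if $R=c_1T^{-2}$ with $c_1=c_1(X,m)$ large. Lemma 5 now gives
$$\kappa(c_1T^{-2})\lesssim_mC_m(T).\tag{3.3}$$
This proves the necessity of the conditions on $\kappa$ in (a) and (b).

For $R\ge1$, put
$$a(R)=\sup_{\|U\|_E\le1}\Big\|\int_{|\sigma_+|\le R}\mu|U|\,d\tau\Big\|,\qquad\text{so that}\qquad 0<a(R)\le2KR .$$
Apply Lemma 4 to $\hat F=\mu|U|1_{|\sigma_+|\le1/T}$, for which $\|F\|_{Y^m}\le m(2/T)\|U\|_E$. Decomposing the integral of $V$ dyadically gives
$$a(1/T)\lesssim m(2/T)\,C_m(T)\sum_{j\ge0}8^{-j}a(2^j/T).\tag{3.4}$$
The positive sequence $4^{-k}a(2^k)$ tends to zero. Hence, for infinitely many $k$, we have $a(2^{k+j})\le4^ja(2^k)$ for all $j\ge0$. For these $k$ and $T=2^{-k}$, (3.4) gives $m(2/T)C_m(T)\gtrsim1$.

This proves (c). It also shows that $C_m(T)\to0$ forces $m$ to be unbounded, which completes the proof of (a). ∎

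## 4. Proof of Theorem 2

### Part (a)

Let $T$ be small and put $\lambda=\rho^{-1/\beta}$. We claim that
$$C_\varepsilon(T)\lesssim\lambda^{-\varepsilon}+\rho\,A_\varepsilon(\lambda).\tag{4.1}$$
If $\gamma<2$, then $\lambda\le1/T$ because $2-\gamma<\beta$, and (4.1) is (2.7).

If $\gamma=2$, put $R=T^{-1/2}$, so that $R\ge\lambda$ for small $T$. For $\|F\|_{Y^\varepsilon}\le1$, define
$$\hat F_\pm^\sharp=\Big(\int\hat F_\pm\,d\tau\Big)\,\frac{1_{\{0\le\pm\sigma_\pm\le R\}}}{\mu\,\log(1+R)} .$$
On this set $\mu=1+|\sigma_\pm|$. So $\hat F^\sharp_\pm$ has the same integral in $\tau$ as $\hat F_\pm$, and no larger $L^1_\tau$ norm. The right inequality in (1.1) gives $\|F^\sharp_\pm\|_Y\lesssim\rho A_\varepsilon(\lambda)$. By (2.5) with $N=1$,
$$\|W(F_\pm-F_\pm^\sharp)\|_{X_T}\lesssim TR\,A_\varepsilon(\lambda)\lesssim\rho A_\varepsilon(\lambda).$$
Together with Lemma 3 and (2.6), this proves (4.1).

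The left inequality in (1.1) and Cauchy–Schwarz give
$$A_\varepsilon(\lambda)^2\lesssim\int_1^\lambda y^{2(\beta-\varepsilon)-1}dy .$$
Inserting this in (4.1) gives $C_\varepsilon(T)\lesssim\Psi_\varepsilon(T)$ in all three cases.

### Part (b)

Choose $T_k\downarrow0$ so that the numbers $\lambda_k=\rho(T_k)^{-1/\beta}$ satisfy
$$4\le\lambda_k\le T_k^{-1},\qquad\lambda_{k+1}^{1/2}\ge4T_k^{-2}.$$
Put
$$S=\bigcup_k[\lambda_k^{1/2},\lambda_k],\qquad\omega(y)=y^\theta\big(1+\operatorname{dist}(y,S)\big).$$
Let $E$ be the sum space $E_1+E_2$, where
$$\|U\|_{E_1}=\|\mu^\gamma U\|_{L^2_\xi L^\infty_\tau},\qquad\|U\|_{E_2}=\|\omega(\mu)U\|_{L^2}.$$
This is a solid Banach space, and it satisfies (1.1) because $\gamma>\theta+\frac12$. Under $\tau\mapsto\tau+\tau'$, the weights $w\mu^\gamma$ and $w\,\omega(\mu)$ change by at most a factor $(1+|\tau'|)^C$. By Minkowski's inequality, multiplication by any $\chi(t)\in C_c^\infty$ is therefore bounded on $X$.

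Fix $k$, and write $T=T_k$, $\lambda=\lambda_k$, $\rho=\rho(T_k)$. By Hölder's inequality,
$$\Big\|\int\mu(1+T\mu)^{-3}|V|\,d\tau\Big\|\lesssim(J_1+J_2)\|V\|_E,$$
where
$$J_1=\int_1^\infty\frac{y^{1-\gamma}\,dy}{(1+Ty)^3}\lesssim\rho^{-1},\qquad J_2^2=\int_1^\infty\frac{y^2\,dy}{\omega(y)^2(1+Ty)^6}.$$
We estimate $J_2^2$ on three ranges.

- The range $y\le2\lambda$ contributes $O(\lambda^{2\beta})=O(\rho^{-2})$.
- For $2\lambda<y\le2T^{-2}$, we have $\operatorname{dist}(y,S)\ge y/2$. The integrand is $O(y^{-2\theta})$, and this range contributes $O(1)$.
- For $y>2T^{-2}$, we have $Ty\ge y^{1/2}$. The integrand is at most $y^{-2}$, and this range contributes $O(1)$.

Hence $J_1+J_2\lesssim\rho^{-1}$. For every $F$ as in Lemma 4, we conclude that
$$\rho\,\Big\|\int\hat F\,d\tau\Big\|\lesssim C_\varepsilon(T)\|F\|_{Y^\varepsilon}.\tag{4.2}$$

Fix $h\ge0$ with $\|h\|=1$. The choice $\hat F=h1_{|\sigma_+|\le1}$ gives $C_\varepsilon(T)\gtrsim\rho$, which settles the case $\varepsilon>\beta$. For $\varepsilon\le\beta$, take
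$$\hat F=h\,\mu^{2-2\theta-2\varepsilon}\,1_{\{\tau>r,\ \lambda^{1/2}\le\mu\le\lambda\}},\qquad I^2=\int_{\lambda^{1/2}}^\lambda y^{2(\beta-\varepsilon)-1}dy .$$
Then $\int\hat F\,d\tau=I^2h$. Using the $E_2$ norm, $\|F\|_{Y^\varepsilon}\le I$. So (4.2) gives $C_\varepsilon(T)\gtrsim\rho I\approx\Psi_\varepsilon(T)$, uniformly in $k$.

### Part (c)

Take $E=E_1$. Since $\gamma>2$, we have $\|\int\mu|U|\,d\tau\|\lesssim\|U\|_E$. Thus $\kappa$ is bounded below, and (3.3) finishes the proof. ∎

## 5. Proof of Theorem 3

The space is admissible by Lemma 2. Put $R=2/T$, and let $\pi$ be the measure $y^2\omega(y)^{-2}dy$ on $[1,R]$. Write $\|\cdot\|_\pi$ for the norm of $L^2(\pi)$. We must show that $C_m(T)\approx Q$, where
$$Q^2=\frac{\int m^{-2}\,d\pi}{\int d\pi}.$$
Fix an integer $N\ge1$ with $2^N\ge D$. Then $\omega(y)\le\omega(y')\le D(y'/y)^N\omega(y)$ for $y\le y'$. Consequently
$$\|y^N\|_\pi\lesssim\frac{R^{N+3/2}}{\omega(R)},\qquad\int_1^\infty\frac{\omega(y)^2\,dy}{(1+Ty)^{2N+2}}\lesssim R\,\omega(R)^2.\tag{5.1}$$

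### Lower bound

Take $h\ge0$ with $\|h\|=1$, and set
$$\hat F=h\,\mu^2\omega(\mu)^{-2}m(\mu)^{-2}\,1_{\{\tau>r,\ \mu\le R\}} .$$
Both $\|\int\hat F\,d\tau\|$ and $\|F\|_{Y^m}^2$ equal $\int m^{-2}d\pi$. Lemma 4 and Cauchy–Schwarz therefore give
$$\int m^{-2}d\pi\lesssim C_m(T)^2\int_1^\infty\frac{y^2\,dy}{\omega(y)^2(1+Ty)^6}.$$
Since $\omega$ is nondecreasing, the part of the last integral over $y>R$ is $\lesssim R^3\omega(R)^{-2}\lesssim\pi([R/2,R])$. The whole integral is thus $\lesssim\int d\pi$, and $C_m(T)\gtrsim Q$.

### Upper bound

Let $\|F\|_{Y^m}\le1$, and split $F$ with $\lambda=R$. By (2.6), $\|WF_>\|_{X_T}\lesssim1/m(R)\le Q$. By the symmetry $\tau\mapsto-\tau$, the arguments for $F_+$ and $F_-$ are the same, so we treat $F_+$. Put $\sigma=\sigma_+$ and
$$e(\xi)=\|\omega(\mu)m(\mu)\mu^{-1}\hat F_+\|_{L^2_\tau},\qquad\text{so that}\qquad\|e\|\le1 .$$

For a polynomial $P(x)=\sum a_jx^j$, let $P^*(y)=\sum|a_j|y^j$. On $[1,R]$, the function $(P^*)^2$ is nondecreasing and $m^{-2}$ is nonincreasing. Cauchy–Schwarz, followed by Chebyshev's integral inequality for oppositely monotone functions, gives
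$$\int|P(\sigma)||\hat F_+|\,d\tau\le2e\Big(\int(P^*)^2m^{-2}d\pi\Big)^{1/2}\le2eQ\,\|P^*\|_\pi .\tag{5.2}$$

We also claim that, for $\deg P<N$,
$$\|P^*\|_\pi\lesssim\|P(y-1)\|_\pi .\tag{5.3}$$
To see this, let $L\ge1$. Apply equivalence of norms to the polynomial $x\mapsto P(Lx)$ on the unit interval $[1-\frac1L,2-\frac1L]\subset[0,2]$. Uniformly in $L$, this gives
$$P^*(2L)^2\lesssim_N\frac1L\int_L^{2L}|P(y-1)|^2dy .$$
The density of $\pi$ varies by a bounded factor on each interval $[L,2L]\subset[1,R]$. Since $R\ge2$, we can cover $[1,R]$ by such intervals with bounded overlap. This proves (5.3).

Fix $\xi$, and give the polynomials of degree $<N$ the Hilbert norm $\|P(y-1)\|_\pi$. By (5.2) and (5.3), the functional $P\mapsto\int P(\sigma)\hat F_+d\tau$ has norm $O(eQ)$. So there is a unique polynomial $\Pi_\xi$ of degree $<N$ with
$$\int P(\sigma)\hat F_+\,d\tau=\int P(y-1)\Pi_\xi(y)\,d\pi(y)\qquad(\deg P<N),$$
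and $\|\Pi_\xi\|_\pi\lesssim eQ$. Its coefficients are linear in the moments of $\hat F_+$, hence measurable in $\xi$. Define
$$\hat F^\sharp=\Pi_\xi(\mu)\,\mu^2\omega(\mu)^{-2}\,1_{\{\tau>r,\ \mu\le R\}} .$$
Then $\|F^\sharp\|_Y\lesssim Q$, so $\|WF^\sharp\|_{X_T}\lesssim Q$ by Lemma 3.

The difference $G=F_+-F^\sharp$ satisfies the $N$ moment conditions of Lemma 1(b). By (5.2) with $P=x^N$ for $F_+$, and Cauchy–Schwarz for $F^\sharp$,
$$\int|\sigma|^N|\hat G|\,d\tau\lesssim eQ\,\|y^N\|_\pi .$$
Lemma 1(b) with $M=N+1$, together with (5.1), now gives
$$\|WG\|_{X_T}\lesssim T^{2+N}\cdot R^{1/2}\omega(R)\cdot Q\,\frac{R^{N+3/2}}{\omega(R)}\approx Q .\qquad∎$$

## 6. Proof of Theorem 4, and applications

*Proof of Theorem 4.* Summing the second inequality of (1.3) over dyadic shells gives $A_\varepsilon(\lambda)\lesssim\lambda^{\beta-\varepsilon}$. The first inequality is (2.3) with $\gamma=2-\beta$. So (2.7) with $\lambda=1/T$ gives $C_\varepsilon(T)\lesssim T^\varepsilon$.

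For the lower bound, the second inequality of (1.3) gives $a(R)\lesssim R^\beta$. Testing with $U=1_{\mu\le2R}\,h$ and using the first gives $a(R)\gtrsim R^2/R^{2-\beta}=R^\beta$. Now (3.4) gives $C_\varepsilon(T)\gtrsim T^\varepsilon$. ∎

### Mixed norms

The iteration spaces in [KS, S2] use the solid norms
$$\|u\|_{\mathcal L^q\mathcal L^p}=\sup\Big\{\int|\hat u|\,\hat v\ :\ v\text{ Schwartz},\ \hat v\ge0,\ \|v\|_{L^{q'}_tL^{p'}_x}\le1\Big\}.$$
Let $\Lambda=\langle D\rangle$ and $\frac12<\theta<\frac32$, and define
$$\|u\|_X=\|u\|_{\mathcal H^{s,\theta}}+\|\Lambda^\alpha\Lambda_-^bu\|_{\mathcal L^q\mathcal L^p}.$$
This space is solid, and it is complete by Fatou's lemma.

**Corollary 5.** *Suppose that $1\le q\le q_0$, that $0\le b\le\theta-\frac12+\frac1q-\frac1{q_0}$, and that*
$$\|\Lambda^\alpha e^{\pm it|D|}f\|_{L^{q_0}_tL^p_x}\lesssim\|f\|_{H^s}.$$
*Then $C_\varepsilon(T)\approx T^\varepsilon$ for $0<\varepsilon<\frac32-\theta$.*

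*Proof.* Put $\beta=\frac32-\theta$. The $\mathcal H^{s,\theta}$ part of the norm gives (2.2) and the second inequality in (1.3), by Cauchy–Schwarz. That part also obeys the first inequality. It remains to bound the mixed norm by $CL^{\theta+1/2}\|h\|$ when $|\hat u|\le\langle\xi\rangle^{-s}|h|1_{\mu\le L}$.

Choose a Schwartz function $\psi$ with $\hat\psi\ge1_{[-1,1]}$. Put $\hat f=\langle\xi\rangle^{-s}|h|$ and
$$v=\sum_\pm L\psi(Lt)\,\Lambda^\alpha e^{\pm it|D|}f .$$
Then $|\mathcal F\Lambda^\alpha\Lambda_-^bu|\lesssim L^b\hat v$. By Parseval's formula and Hölder's inequality,
$$\|\Lambda^\alpha\Lambda_-^bu\|_{\mathcal L^q\mathcal L^p}\lesssim L^b\|v\|_{L^q_tL^p_x}\lesssim L^{b+1-1/q+1/q_0}\|h\|\le L^{\theta+1/2}\|h\| .$$
Now Lemma 2 and Theorem 4 apply. ∎

For $n\ge4$ one has the Strichartz estimate $\|e^{\pm it|D|}f\|_{L^2_tL^{2n}_x}\lesssim\|f\|_{\dot H^{(n-2)/2}}$; see [KeT]. So the corollary covers the norm $\|\Lambda^\alpha\Lambda_-^{1/2}u\|_{\mathcal L^1\mathcal L^{2n}}$ whenever $\alpha\le s-\frac{n-2}2$. With $n=4$, this is the type of norm used for the Maxwell–Klein–Gordon system in [S2].

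### Nonlinear equations

The contraction argument of [S1] now applies to every admissible space with $\kappa\to0$, and with an arbitrarily slow modulation gain in the nonlinear estimate.

**Corollary 6.** *Let $X$ be admissible with $\kappa(R)\to0$, and let $m$ be unbounded. Let $\mathcal N:X\to Y^m$ be local in time, commute with time translations, and be Lipschitz on bounded sets. Then for each ball in $H^s\times H^{s-1}$ there is $T>0$ such that $\square u=\mathcal N(u)$ has a unique solution in $X_T$ for all data in that ball. The solution is a Lipschitz function of the data.*

*Proof.* By locality, $u\mapsto W\mathcal N(u)$ is well defined on $X_T$. Let $u,v$ have norm at most $B$ in $X_T$. Extend $v$ and $u-v$ with at most twice their norms. This gives
$$\|W\mathcal N(u)-W\mathcal N(v)\|_{X_T}\le2C_m(T)\,\ell(6B)\,\|u-v\|_{X_T},$$
where $\ell(6B)$ is the Lipschitz constant of $\mathcal N$ on the ball of radius $6B$ in $X$. Also $\|W\mathcal N(0)\|_{X_T}\lesssim C_m(T)$.

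By Theorem 1, for $B$ large and then $T$ small, the map $u\mapsto u_0+W\mathcal N(u)$ is a contraction of the ball of radius $B$, uniformly in the data. This gives existence and Lipschitz dependence.

Time translations are isometries of $X$, by solidity. So the same estimate shows that two solutions with equal data at some time agree for a short time afterwards. Uniqueness in $X_T$ follows by continuity. ∎

**Remark.** The proofs of Theorems 1 and 4 use no orthogonality in $\xi$. They hold unchanged with $L^2_\xi$ replaced by $L^p_\xi$, $1\le p<\infty$, and $H^s$ replaced by the corresponding Fourier–Lebesgue space.
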